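\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fr}{\mathrm{Fr}}

\title{A short proof of an upper bound for the Froude number of solitary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How fast can a solitary wave travel on water of a given depth? For two-dimensional irrotational gravity waves, Lokharu and Weber lowered Starr's classical bound $\Fr<\sqrt2$ for the Froude number to $\Fr<1.3451$. Their proof uses Amick's bound on the slope of the surface and a verification by interval arithmetic. We give a short proof which needs neither and which yields the stronger bound $\Fr<1.334$. It rests on a pointwise estimate for the fluid speed, obtained by comparing two Poisson kernels of a strip. The same estimate shows that the water on the bed beneath the crest moves at less than $39\%$ of the speed of the wave.
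\end{abstract}

\maketitle

\section{Introduction}

A solitary wave is a single hump of water that travels with constant speed $\bar c>0$ and without change of shape over a flat bed, the water far away being at rest and of depth $\bar d$. We consider two-dimensional irrotational motion of an ideal fluid of unit density under gravity $\bar g$, and mark dimensional quantities with a bar. An observer moving with the wave sees a steady flow in a region $0<\bar y<\bar\eta(\bar x)$. Its velocity $(\bar u,\bar v)$, with $\bar u<0$ in the fluid, and its pressure $\bar p$ satisfy
\begin{subequations}\label{eq:euler}
\begin{align}
\bar u_{\bar x}+\bar v_{\bar y}=0,\qquad \bar v_{\bar x}-\bar u_{\bar y}&=0 &&\text{for }0<\bar y<\bar\eta(\bar x),\\
\tfrac12(\bar u^2+\bar v^2)+\bar g\bar y+\bar p&=\tfrac12\bar c^2+\bar g\bar d &&\text{for }0<\bar y<\bar\eta(\bar x),\\
\bar p&=0 &&\text{for }\bar y=\bar\eta(\bar x).
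\end{align}
\end{subequations}
The bed and the surface are streamlines, and $\bar\eta\to\bar d$, $(\bar u,\bar v)\to(-\bar c,0)$ as $|\bar x|\to\infty$. Uniform flows do not count as waves. After scaling, the only parameter left in the problem is the Froude number
\[
\Fr=\frac{\bar c}{\sqrt{\bar g\bar d}}.
\]

Every solitary wave has $\Fr>1$, and waves of small amplitude show that this cannot be improved; see \cite{AT,McLeod,KLW}. In the other direction, the computations of Longuet-Higgins and Fenton \cite{LHF} indicate a largest value of about $1.294$ along the branch of waves issuing from still water. Starr \cite{Starr} obtained $\Fr<\sqrt2$, and Keady and Pritchard \cite{KP} gave another derivation. Bounds for waves with vorticity can be found in \cite{Wheeler,CDWZ}.

Starr's bound was first improved by Lokharu and Weber \cite{LW}, who proved that $\Fr<1.3451$. Their idea is to combine the conservation of flow force with a pointwise upper bound for the relative speed below the crest. To find such a bound, they determine the sign of a harmonic function containing derivatives of the velocity. This takes a long computation on the free surface, together with Amick's theorem \cite{Amick} that the inclination of the surface is below $31.15^\circ$. The outcome is an inequality in two parameters, which they treat by interval arithmetic.

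The purpose of this paper is to give a short proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Every solitary wave satisfies $\Fr<1.334$. In particular, $\Fr<1.3451$.
\end{theorem}

A few remarks are in order.
\begin{itemize}
\item The class of waves is that of \cite{LW}. The wave need not lie on a particular bifurcation branch, and it may be extreme, that is, have a stagnation point at its crest.
\item From the theory of water waves we take only the symmetry and monotonicity of the profile, which are also the starting point of \cite{LW}. No bound on the slope and no earlier upper bound on $\Fr$ is used.
\item The constant comes from a cubic polynomial, and the only numerical work is to evaluate it at one point by hand.
\end{itemize}

We keep from \cite{LW} the plan of playing the flow force against a pointwise bound on the speed, but both the bound and the way it is used are different. By Bernoulli's law, the square of the speed agrees on the surface with an explicit harmonic function. Lemma~\ref{lem:speed} compares the two inside the fluid. Its proof uses a standard device of function theory, namely multiplying by a holomorphic weight before applying Poisson's formula. One integration along the crest line turns the lemma into Corollary~\ref{cor:crest}, and Theorem~\ref{thm:main} then follows in Section~\ref{sec:proof} by elementary algebra. In Section~\ref{sec:bed} we apply the lemma to the velocity at the bed.

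\section{Preliminaries}\label{sec:prelim}

We measure lengths in units of $\bar d$ and velocities in units of $\bar c$, drop the bars, and introduce the stream function by $u=-\psi_y$, $v=\psi_x$. With
\[
\alpha\coloneqq\Fr^{-2},\qquad D\coloneqq\{(x,y)\in\R^2:0<y<\eta(x)\},
\]
problem \eqref{eq:euler} becomes
\begin{subequations}\label{eq:problem}
\begin{align}
\Delta\psi&=0 &&\text{in }D,\\
\psi&=0 &&\text{on }y=0,\\
\psi&=1 &&\text{on }y=\eta(x),\\
|\nabla\psi|^2&=1-2\alpha(y-1) &&\text{on }y=\eta(x),\label{eq:bernoulli}
\end{align}
\end{subequations}
where $\psi_y>0$ in $D$, while $\eta\to1$ and $\nabla\psi\to(0,1)$ uniformly as $|x|\to\infty$. The profile is continuous and the velocity is continuous up to the boundary; this allows for extreme waves.

It is known \cite{CS,KLW} that, after a horizontal translation, the profile $\eta$ of any solitary wave is even and strictly decreasing for $x>0$. In particular $\hat\eta\coloneqq\eta(0)>1$, and $\psi$ is even in $x$ by uniqueness for the Dirichlet problem. The rest of this section recalls three classical facts.

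First, let $z=x+iy$ and let $\chi=\varphi+i\psi$ be the complex potential, with $\varphi=0$ on the crest line $x=0$. Its derivative is
\[
w\coloneqq\frac{\dd\chi}{\dd z}=\psi_y+i\psi_x,\qquad |w|=|\nabla\psi|.
\]
The function $\chi$ maps $D$ conformally onto the strip $0<\psi<1$ and extends to a homeomorphism of the closures. Indeed, a Riemann map onto this strip which preserves the two ends has these properties. Its imaginary part solves the same Dirichlet problem as $\psi$, so it differs from $\chi$ by a real constant.

Second, the relative speed decreases from bed to crest. For $s\in[0,1]$, let $Y(s)$ be the height of the point of the crest line at which $\psi=s$, and put
\[
U(s)\coloneqq\psi_y(0,Y(s)),\qquad \kappa\coloneqq U(1),\qquad I\coloneqq\int_0^1U\,\dd s.
\]
Thus $\kappa$ is the relative speed at the crest, and $0\le\kappa<1$ by \eqref{eq:bernoulli}. In the right half of $D$, the harmonic function $\psi_x$ vanishes on the bed, on the crest line and at infinity. It is non-negative on the surface, because the points immediately to the left of a surface point lie in $D$, where $\psi<1$. Hence $\psi_x\ge0$ for $x>0$, and so $\psi_{yy}=-\psi_{xx}\le0$ on the crest line. Therefore
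\begin{equation}\label{eq:monotone}
U>0,\qquad U'\le0,\qquad Y'=\frac1U\qquad\text{on }[0,1).
\end{equation}

Third, the flow force \cite{BL} is the same below the crest as at infinity. In our notation this reads
\begin{equation}\label{eq:force}
4\alpha(1-I)=1-\kappa^4.
\end{equation}
To see it, apply Cauchy's theorem to $w^2$ in $D\cap\{0<x<X\}$, take imaginary parts, and let $X\to\infty$. The bed contributes nothing. On the surface $w\,\dd z$ is real, so $\operatorname{Im}(w^2\,\dd z)=-|w|^2\,\dd y$. With \eqref{eq:bernoulli} we get
\[
I=\int_0^{\hat\eta}\psi_y^2(0,y)\,\dd y=1-\int_1^{\hat\eta}\bigl(1-2\alpha(y-1)\bigr)\,\dd y=1-\frac{1-\kappa^4}{4\alpha}.
\]

\section{Estimates below the crest}\label{sec:crest}

The function
\[
h\coloneqq\psi-2\alpha(y-\psi)
\]
is bounded and harmonic in $D$. It vanishes on the bed, and by \eqref{eq:bernoulli} it equals $|\nabla\psi|^2$ on the surface. The next lemma is the heart of the proof.

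\begin{lemma}\label{lem:speed}
Throughout the fluid,
\begin{equation}\label{eq:speed}
|\nabla\psi|^2\tan\frac{\pi\psi}{4}\le h.
\end{equation}
\end{lemma}

\begin{proof}
We regard $w$ and $h$ as functions of $\chi$. Symmetry plays no role in this proof, so after a shift in $\varphi$ it suffices to consider the point $\chi=is$, where $0<s<1$. Set
\[
\beta\coloneqq\frac{\pi s}{2},\qquad J\coloneqq\int_\R\frac{|w(\varphi+i)|^2}{\cosh\pi\varphi+\cos\pi s}\,\dd\varphi.
\]
Poisson's formula for the strip $0<\psi<1$ (see, e.g., \cite{Widder}) gives
\begin{equation}\label{eq:odd}
h(is)=\tfrac12\sin(\pi s)\,J=J\sin\beta\cos\beta.
\end{equation}

Since $w$ is real on the bed, it extends by reflection to a bounded holomorphic function in the doubled strip $|\psi|<1$. There $\cosh(\pi\chi/2)$ has positive real part, so
\[
G(\chi)\coloneqq\frac{w(\chi)^2}{1+\cosh(\pi\chi/2)}
\]
is bounded, holomorphic, and continuous up to the boundary. On the two boundary lines $\cosh(\pi\chi/2)=\pm i\sinh(\pi\varphi/2)$, and hence
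\[
|G(\varphi\pm i)|=\frac{|w(\varphi+i)|^2}{\cosh(\pi\varphi/2)}.
\]
The Poisson kernels of these two lines, seen from $is$, add up to
\[
\frac14\,\frac{\cos\beta}{\cosh(\pi\varphi/2)-\sin\beta}+\frac14\,\frac{\cos\beta}{\cosh(\pi\varphi/2)+\sin\beta}
=\frac{\cos\beta\,\cosh(\pi\varphi/2)}{\cosh\pi\varphi+\cos\pi s}.
\]
When we bound $|G(is)|$ by the Poisson integral of $|G|$, the factors $\cosh(\pi\varphi/2)$ cancel, leaving
\begin{equation}\label{eq:even}
\frac{|w(is)|^2}{1+\cos\beta}\le J\cos\beta.
\end{equation}
Multiply \eqref{eq:even} by $\sin\beta$ and compare with \eqref{eq:odd}. As $\sin\beta/(1+\cos\beta)=\tan(\beta/2)$, the result is \eqref{eq:speed}.
\end{proof}

\begin{corollary}\label{cor:crest}
The quantities $I$ and $\kappa$ satisfy
\begin{equation}\label{eq:key}
\frac{\pi^3}{96}\,I^3\le I-\frac12+\frac{\kappa^4}{2}-\frac{2\kappa^3}{3}.
\end{equation}
\end{corollary}

\begin{proof}
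On the crest line we write $h=h(s)=(1+2\alpha)s-2\alpha Y(s)$ and put $T(s)\coloneqq\tan(\pi s/4)$. By Lemma~\ref{lem:speed} and \eqref{eq:monotone},
\begin{equation}\label{eq:ode}
TU^2\le h,\qquad h'=1+2\alpha-\frac{2\alpha}{U}.
\end{equation}
The function $E\coloneqq hU-\frac13TU^3$ is continuous on $[0,1]$, with $E(0)=0$ and $E(1)=\frac23\kappa^3$. Since $U'\le0$, on $(0,1)$ we have
\[
E'=(h-TU^2)U'+h'U-\tfrac13T'U^3\le(1+2\alpha)U-2\alpha-\tfrac13T'U^3.
\]
Integrating and using \eqref{eq:force}, we find
\[
\frac{2\kappa^3}{3}+\frac13\int_0^1T'U^3\,\dd s\le I-2\alpha(1-I)=I-\frac{1-\kappa^4}{2}.
\]
Finally, $T'=\frac\pi4\cos^{-2}(\pi s/4)$, so H\"older's inequality gives
\[
I^3\le\left(\int_0^1\cos\frac{\pi s}{4}\,\dd s\right)^2\int_0^1\frac{U^3}{\cos^2(\pi s/4)}\,\dd s=\frac{32}{\pi^3}\int_0^1T'U^3\,\dd s.
\]
The last two displays prove \eqref{eq:key}.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

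We may assume that $\Fr^2\ge5/3$. Put $t\coloneqq1-\Fr^2/4$. Then \eqref{eq:force} says that
\[
I=t+\tfrac14\Fr^2\kappa^4\ge t,
\]
and \eqref{eq:key} becomes
\begin{equation}\label{eq:keyt}
\frac{\pi^3}{96}\,I^3\le t-\frac12+\frac{\kappa^3}{4}\left((\Fr^2+2)\kappa-\frac83\right).
\end{equation}

We claim that the last term is not positive. As $U$ is non-increasing, $I\ge\kappa$. So \eqref{eq:force} gives $\Fr^2(1-\kappa^4)\le4(1-\kappa)$, that is,
\[
\Fr^2(1+\kappa+\kappa^2+\kappa^3)\le4.
\]
Since $1+\kappa+\kappa^2\ge3\kappa$, it follows that $\Fr^2\kappa\le4/3$. It also follows that $\kappa<2/3$, for otherwise the left-hand side would be at least $\frac53\cdot\frac{65}{27}>4$. Thus $(\Fr^2+2)\kappa<8/3$, as claimed.

Because $I>0$ and $I\ge t$, we conclude from \eqref{eq:keyt} that $\frac12<t<1$ and
\[
t-\frac{\pi^3}{96}\,t^3\ge\frac12.
\]
Now $31<\pi^3<32$, so the left-hand side is an increasing function of $t\in[0,1]$. At $t=0.5552$ we have $t^3>0.171$, and its value is less than
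\[
0.5552-\tfrac{31}{96}\cdot0.171=0.49998125<\tfrac12.
\]
Hence $t>0.5552$, and
\begin{equation}\label{eq:final}
\Fr^2=4(1-t)<1.7792<1.334^2.
\end{equation}
This proves Theorem~\ref{thm:main}.\qed

\section{The horizontal velocity at the bed}\label{sec:bed}

In a frame in which the distant water is at rest, the velocity on the bed beneath the crest is $\bar u(0,0)+\bar c=(1-U(0))\,\bar c$. It was shown in \cite{LW} to be less than $0.46376\,\bar c$. Lemma~\ref{lem:speed} improves this as well.

\begin{corollary}
Every solitary wave satisfies $\bar u(0,0)+\bar c<0.39\,\bar c$.
\end{corollary}

\begin{proof}
Write $b=U(0)$. Dividing the inequality in \eqref{eq:ode} by $s$ and letting $s\to0$ gives $\frac\pi4b^2\le h'(0)$, that is,
\[
\frac\pi4\,b^2+2\alpha\left(\frac1b-1\right)\le1.
\]
Suppose that $b\le0.61$. By \eqref{eq:final} we have $2\alpha>1.12$, so the left-hand side exceeds $\frac\pi4b^2+1.12\,(b^{-1}-1)$. This function decreases on $(0,0.61]$, and its value at $0.61$ is greater than $0.29+0.715>1$. The contradiction shows that $b>0.61$.
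\end{proof}

\begin{thebibliography}{99}

\bibitem{Amick}
C.~J. Amick, \emph{Bounds for water waves}, Arch. Rational Mech. Anal. \textbf{99} (1987), 91--114.

\bibitem{AT}
C.~J. Amick and J.~F. Toland, \emph{On solitary water-waves of finite amplitude}, Arch. Rational Mech. Anal. \textbf{76} (1981), 9--95.

\bibitem{BL}
T.~B. Benjamin and M.~J. Lighthill, \emph{On cnoidal waves and bores}, Proc. Roy. Soc. London Ser. A \textbf{224} (1954), 448--460.

\bibitem{CDWZ}
J.~Chu, Q.~Ding, Z.~Wang and Y.~Zhang, \emph{Extreme solitary water waves with favorable vorticity}, arXiv:2612.34052 (2026).

\bibitem{CS}
W.~Craig and P.~Sternberg, \emph{Symmetry of solitary waves}, Comm. Partial Differential Equations \textbf{13} (1988), 603--633.

\bibitem{KP}
G.~Keady and W.~G. Pritchard, \emph{Bounds for surface solitary waves}, Proc. Cambridge Philos. Soc. \textbf{76} (1974), 345--358.

\bibitem{KLW}
V.~Kozlov, E.~Lokharu and M.~H. Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. \textbf{241} (2021), 535--552.

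\bibitem{LW}
E.~Lokharu and J.~Weber, \emph{An improved upper bound for the Froude number of irrotational solitary water waves}, arXiv:2502.18181 (2025).

\bibitem{LHF}
M.~S. Longuet-Higgins and J.~D. Fenton, \emph{On the mass, momentum, energy and circulation of a solitary wave. II}, Proc. Roy. Soc. London Ser. A \textbf{340} (1974), 471--493.

\bibitem{McLeod}
J.~B. McLeod, \emph{The Froude number for solitary waves}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{97} (1984), 193--197.

\bibitem{Starr}
V.~P. Starr, \emph{Momentum and energy integrals for gravity waves of finite height}, J. Mar. Res. \textbf{6} (1947), 175--193.

\bibitem{Wheeler}
M.~H. Wheeler, \emph{The Froude number for solitary water waves with vorticity}, J. Fluid Mech. \textbf{768} (2015), 91--112.

\bibitem{Widder}
D.~V. Widder, \emph{Functions harmonic in a strip}, Proc. Amer. Math. Soc. \textbf{12} (1961), 67--72.

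\end{thebibliography}

\end{document}
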